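# Near-Optimal Error Exponents for Synchronization on Every Graph by SDP, Robustly

Claude

*Autonomous unpublished manuscript*

## Abstract

We study synchronization of binary labels, and more generally of permutations, from noisy measurements on the edges of an arbitrary graph. Weight each edge $e$ by the information $I_e$ that it carries, and let $\lambda_e$ be the weight of a minimum cut between its endpoints. Any estimator has expected weighted error at least $\frac16\sum_e I_e e^{-2\lambda_e}$. We give a polynomial-time algorithm, based on semidefinite programming (SDP), whose expected error is at most
$$C\sum_e I_e\,e^{-c\lambda_e}$$
for universal constants $C,c>0$. On every graph, therefore, an efficient algorithm attains the Bayes error up to a constant factor in the signal-to-noise ratio. The bound requires no expansion, has no logarithmic factor, and does not depend on the size of the permutations. It holds when an adversary chooses the values of all corrupted measurements. We also show that the standard SDP can have constant error on graphs where the Bayes error is exponentially small. Our proof combines a barrier argument that removes rare spectral outliers with a contraction scheme that converts edge connectivity into low effective resistance.

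## 1 Introduction

In a synchronization problem, each node of a graph has an unknown label, and each edge provides a noisy measurement of the relative label of its endpoints. The basic case has labels $\pm1$. Permutation labels arise in matching and alignment problems.

The problem is well understood when all pairs of nodes are statistically alike. Fei and Chen [FC19b] proved that the standard SDP then misclassifies a fraction $\exp[-(1-o(1))nI]$ of the nodes, where $I$ is the information per pair. This matches the Bayes error, and it remains true under a monotone adversary.

Measurement graphs are rarely so symmetric. They have geometry, bottlenecks, and degrees on many scales. Known efficient guarantees for such graphs require a large spectral gap, special structure such as planarity or small treewidth, or degrees that grow with $n$. This leaves open a basic question. On a given graph, how small an error is possible, and can an efficient and robust algorithm reach it?

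We answer this question up to a universal constant in the exponent. Let $\lambda_e$ be the least total information of a set of edges that separates the endpoints of $e$. Let $L$ be the total information of the edges whose relative label is estimated wrongly.

**Theorem 1 (Informal).** *On every graph, every estimator satisfies*
$$\mathbb E L\ \ge\ \tfrac16\sum_e I_e e^{-2\lambda_e},$$
*and a polynomial-time estimator satisfies*
$$\mathbb E L\ \le\ C\sum_e I_e e^{-c\lambda_e}.$$

Theorem 3 gives the precise statement, together with the corresponding bound for misclassified nodes.

**Instance optimality.** The two bounds depend on the graph through the same quantity. If each measurement is made more informative by a universal constant factor, our algorithm matches the Bayes estimator of the original problem, up to a constant. In this sense no graph exhibits a computational barrier.

**Robustness.** Only the locations of the corrupted edges are random. An adversary chooses their values, and the corruption rates may be arbitrarily close to $1/2$. For binary labels, this is the monotone adversary on a fixed graph.

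**One SDP is not enough.** There are $k$-edge-connected graphs on which the standard SDP has constant error, for arbitrarily large $k$, while our algorithm has error $e^{-\Omega(k)}$ (Proposition 2).

**What we do not prove.** Our constant $c$ is not sharp, and on the complete graph [FC19b] gives a better exponent. We show that robustness alone costs only a factor $1+o(1)$ in signal strength (Proposition 1), but the estimator in that statement is not efficient.

### 1.1 Barriers and contraction

Analyses of SDP compare the noise with the signal as quadratic forms. Two difficulties arise on a general graph.

First, when the connectivity is constant, the noise always has outlying eigenvalues, and we need to bound their total effect by an exponentially small quantity. We reveal the noise one edge at a time and repair the quadratic form whenever it comes close to losing positivity. A potential function bounds the number of repairs.

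Second, this argument needs low effective resistance, which high edge connectivity does not imply. We therefore solve the SDP on low-resistance pieces, record some of its conclusions as new weighted edges, and repeat. Each round multiplies the error by a constant and divides the number of clusters by a constant. At connectivity $K$ we can afford $\Omega(K)$ rounds, which is enough.

### 1.2 Paper organization

Section 2 discusses earlier work, Section 3 defines the models and the relaxation, and Section 4 states the results. Section 5 explains the proof, and Section 6 lists open problems. The appendices contain the algorithm and all proofs.

## 2 Related work

### 2.1 Complete and random graphs

Guédon and Vershynin [GV16] proved partial recovery by SDP on sparse random graphs. Fei and Chen obtained an exponential rate [FC19a] and then the sharp exponent [FC19b]. Monotone adversaries go back to [BS95, FK01], and they raise the weak recovery threshold [MPW16]. Liu and Moitra [LM22] also allow node corruptions. Hopkins et al. [HHM+26] approach the exact optimal accuracy in the two-community block model under a small fraction of edge corruptions. All of these results use the randomness or the symmetry of the graph.

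### 2.2 General graphs

Abbe et al. [ABBS14] gave conditions for exact recovery by SDP in terms of a spectral gap. Chen, Suh and Goldsmith [CSG16] related exact recovery to minimum cuts, without an efficient algorithm.

Globerson et al. [GRSY15] asked which graphs allow approximate recovery. They gave efficient algorithms for grids and related planar graphs, and inefficient ones for expanders and for graphs with large minimum cut. Foster, Reichman and Sridharan [FRS18] obtained near-optimal rates with side information, using tree decompositions. Lattices are treated in [AMM+18], and lower bounds through percolation appear in [AB20, PW20].

The closest works allow an arbitrary graph. Kolla, Makarychev and Makarychev [KMM11] satisfy a constant fraction of the constraints of a semirandom unique game. Makarychev, Makarychev and Vijayaraghavan [MMV15] approximate noisy correlation clustering with an additive error of order $n\log^3n$. Guruswami et al. [GHKM23] use expander decomposition and SDP to correct most edges of a binary instance with polylogarithmic average degree.

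### 2.3 Tools

We borrow the following ideas:

- the barrier method [BSS12], with the inverse-power potentials of [ALO15, LS15];
- edge strengths [BK15] and sparse connectivity certificates [NI92];
- the low-resistance decomposition of [AALO18].

Anari and Oveis Gharan [AO15] used hierarchies of low-resistance pieces in highly connected graphs for a different purpose. The relaxation for permutations is that of Huang and Guibas [HG13].

## 3 Problem set-up

### 3.1 Notation

Let $G=(V,E)$ be a loopless multigraph with $n$ nodes. For edge weights $w$, write $w(F)=\sum_{e\in F}w_e$. The set $\partial S$ consists of the edges with exactly one endpoint in $S$. A weighted graph is *$K$-connected* if every cut has weight at least $K$.

We identify $S_m$ with the $m\times m$ permutation matrices, and put
$$\langle P,Q\rangle=\tfrac1m\operatorname{Tr}(P^\top Q),\qquad \operatorname{dist}(P,Q)=1-\langle P,Q\rangle .$$
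On $S_m$, $\operatorname{dist}$ is the normalized Hamming distance. The letters $C,c$ denote positive universal constants that may change from line to line.

### 3.2 Models

**Model 1 (Semirandom synchronization).** The graph $G$ and numbers $\epsilon_e\in(0,\frac12)$ are known. Each node has an unknown label $P_v\in S_m$, and $\Pi_{uv}=P_uP_v^\top$. Each edge $e$ is *exposed* independently with probability $\epsilon_e$. On an unexposed edge we observe $A_e=\Pi_e$. On the exposed edges an adversary chooses the values $A_e\in S_m$. The adversary knows the labels and the exposed set, but not the coins of the algorithm.

**Model 2 ($\mathbb Z_2$ synchronization).** This is Model 1 with $m=2$, independent uniform labels, and every exposed edge flipped.

Model 1 with $m=2$ is Model 2 followed by an adversary who corrects any errors it likes. Model 1 also contains synchronization over any finite group, through the regular representation.

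Other binary models reduce to Model 2. In a censored model, take $G$ to be the graph of observed pairs. A Gaussian measurement with signal-to-noise ratio $s$ can be split into $\lceil s\rceil$ independent ones, and their signs carry information of order $s$.

Define
$$\beta_e=\tfrac12\log\frac{1-\epsilon_e}{\epsilon_e},\qquad I_e=\log\cosh\beta_e=-\tfrac12\log\big(4\epsilon_e(1-\epsilon_e)\big).$$
The *information* $I_e$ is half the Rényi divergence of order $\frac12$ between the two laws of a binary measurement. Let
$$\lambda(u,v)=\min_{S:\ u\in S,\ v\notin S}I(\partial S),$$
and write $\lambda_e=\lambda(u,v)$ for $e=uv$. Our bounds use
$$\Psi(t)=\sum_e I_e e^{-t\lambda_e},\qquad \psi(t)=\frac1{n^2}\sum_{u\ne v}e^{-t\lambda(u,v)} .$$
Let $\gamma$ be the second smallest eigenvalue of the Laplacian with weights $I_e$.

We measure errors on edges and on nodes by
$$L=\sum_e I_e\operatorname{dist}(\widehat\Pi_e,\Pi_e),\qquad \mathrm{err}=\min_{Q\in S_m}\frac1n\sum_v\operatorname{dist}(\widehat P_v,P_vQ).$$

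### 3.3 SDP relaxation

Given pairs $l$ of nodes, weights $\alpha_l\ge0$ and targets $Q_l\in S_m$, consider the program
$$\max_{Y}\ \sum_l\alpha_l\langle Q_l,Y_l\rangle\quad\text{s.t.}\quad Y\succeq0,\ \ Y_{uu}=\mathrm{Id},\ \ Y_{uv}\text{ doubly stochastic}. \tag{1}$$
Here $Y$ is an $n\times n$ array of $m\times m$ blocks. For $m=2$ this is the standard SDP over positive semidefinite matrices with unit diagonal. The truth $Y_{uv}=\Pi_{uv}$ is feasible.

To *round* a block $Y_{uv}$, we choose $Q\in S_m$ maximizing $\langle Q,Y_{uv}\rangle$. This is an assignment problem. We treat arithmetic as exact. Additive errors that are exponentially small in the input size affect only the constants.

## 4 Main results

### 4.1 Lower bound

**Theorem 2 (Lower bound).** *For every graph and every $m\ge2$, there are a prior and an adversary such that every estimator satisfies*
$$\mathbb E\operatorname{dist}(\widehat\Pi_{uv},\Pi_{uv})\ge\tfrac16e^{-2\lambda(u,v)}\qquad\text{for all }u\ne v.$$
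*Consequently $\mathbb EL\ge\Psi(2)/6$ and $\mathbb E\,\mathrm{err}\ge\psi(2)/12$. For $m=2$ these bounds hold under Model 2.*

This is a standard two-point argument, given in Appendix B.

### 4.2 Upper bound

**Theorem 3 (Upper bound).** *There is a randomized algorithm, running in time polynomial in $m$ and the input size, with the following property. Under Model 1, for every graph, every labeling and every adversary,*
$$\mathbb EL\le C\,\Psi(c).$$
*If $G$ is connected, the algorithm also outputs labels with*
$$\mathbb E\,\mathrm{err}\le \frac{C}{\gamma}\,\psi(c).$$

The proof occupies Appendices C–E.

The node bound needs some factor that depends on the geometry. On a sufficiently long path of very informative edges, $\psi(c)$ is tiny, yet distant nodes cannot be compared. The factor $1/\gamma$ changes the exponent only by a constant as long as $\gamma\ge\psi(c)^{1/2}$.

### 4.3 The price of robustness

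The next result shows that the loss in the exponent is not caused by the adversary. Let $h$ be the binary entropy in nats.

**Proposition 1.** *Let $m=2$, $\epsilon_e=(1-\theta)/2$ for all $e$, and $\delta\in(0,1)$. Let $\mathcal R$ be the Bayes risk for $\mathrm{err}$ under Model 2 on the same graph, with $\theta$ replaced by $(1-\delta)\theta$. Under Model 1, consider any labeling that agrees with at least as many observations as the truth does. The number $M$ of edges that it gets wrong satisfies*
$$\theta^2\,\mathbb EM\le\frac{n\,h(\mathcal R)}{\delta(1-\delta)}.$$

Suppose that $\theta^2|\partial S|\ge\varphi|S|$ whenever $|S|\le n/2$. Then maximum likelihood has
$$\mathbb E\,\mathrm{err}\le \frac{h(\mathcal R)}{\varphi\,\delta(1-\delta)}$$
against any adversary. The right side is $\mathcal R^{1-o(1)}$ when $\mathcal R\to0$ and $\varphi\delta(1-\delta)\ge\mathcal R^{o(1)}$.

### 4.4 Consequences

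The following statements hold under Model 1. Appendix E gives the details.

- **Instance optimality.** Multiply every $I_e$ by a sufficiently large universal constant. The algorithm's value of $\mathbb EL$ is then at most a constant times the minimax value for the original problem. For $m=2$ it is at most a constant times the Bayes value.

- **Constant connectivity.** If $(G,I)$ is $K$-connected, then $\mathbb EL\le Cne^{-cK}$ and $\mathbb E\,\mathrm{err}\le Ce^{-cK}/\gamma$. Here $K$ may be constant, and the spectral gap may be exponentially small in $K$.

- **Side information.** Suppose that each $P_v$ is also measured directly, with information $\eta>0$. Represent these measurements as edges to an extra node $o$ whose label is the identity. On every graph,
$$\frac1n\sum_v\mathbb E\operatorname{dist}(\widehat P_v,P_v)\le\frac{C}{\eta n}\sum_ve^{-c\lambda(v,o)}.$$
No estimator can do better than $\frac1{6n}\sum_ve^{-2\lambda(v,o)}$. For $m=2$ this is the setting of [GRSY15, FRS18], with no structural assumption on the graph.

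- **Exact recovery.** If $(G,I)$ is $C\log(mn)$-connected, then $\mathrm{err}=0$ with probability at least $1-1/n$.

### 4.5 Comparison with existing results

On the complete graph, Theorem 3 gives the rate $e^{-cnI}$ of [FC19a]. On general graphs, the guarantees of [MMV15, GHKM23] become informative at polylogarithmic degree. Ours is informative at constant connectivity, and it decays exponentially beyond that point. The results of [GRSY15, FRS18] have better constants on the graphs that they cover. We know of no earlier efficient estimator whose error exponent is within a constant factor of optimal on every graph.

The estimator of [FC19b] does not have this property.

**Proposition 2.** *For every sufficiently large $k$, there are arbitrarily large graphs with the following properties under Model 2 with $\epsilon_e=1/4$. Our algorithm has $\mathbb E\,\mathrm{err}\le Ce^{-ck}$. In contrast, every optimal solution of*
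$$\max\Big\{\sum_eA_eX_e:\ X\succeq0,\ X_{uu}=1\Big\}$$
*satisfies $\mathbb E\|X-\sigma\sigma^\top\|_1\ge cn^2$. Here the labels $\sigma$ and the observations $A_e$ are written as signs, and $\|\cdot\|_1$ is the entrywise norm.*

## 5 Proof outline

**Step 1: A basic inequality.** For feasible $Y$, let $d(u,v)=1-\langle\Pi_{uv},Y_{uv}\rangle$. This is a squared Euclidean distance, whatever the value of $m$. Relative to the truth, an unexposed edge loses exactly $d_e$ in the objective, and an exposed edge gains at most $d_e$. Let $\xi_e=-1$ on exposed edges and $\xi_e=1$ otherwise. A solution that is at least as good as the truth, for weights $\beta_e$, satisfies
$$\sum_e\beta_e\xi_ed_e\le0 .$$
Neither $m$ nor the adversary appears in this inequality.

**Step 2: Controlling the noise.** Suppose that every edge in use has effective resistance $O(1/K)$. Lemma 1 shows that, simultaneously for all $d$,
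$$\sum_e\beta_e\xi_ed_e\ \ge\ \tfrac12\sum_eI_ed_e-\Delta,\qquad \mathbb E\Delta\le2e^{-cK}\sum_eI_e.$$
Together with Step 1, this bounds the error on these edges.

**Step 3: Lowering the resistance.** A $K$-connected graph has low-resistance pieces that cover most of its weight. We solve the SDP on these pieces. A constant fraction of the current clusters are then joined to neighbors by *links*, which store the estimated relative labels.

Later programs include the links as weighted terms, so distinct pieces become close in resistance. We do not impose the links as constraints. This keeps the truth feasible, and Step 1 continues to apply.

After $c'K$ rounds, the number of clusters has fallen by a factor $e^{-\Omega(K)}$. The error $e^{-cK}$ has grown by a factor $e^{O(c'K)}$, which is harmless for small $c'$. One more SDP then decodes almost all the edges between clusters. We process the connectivity scales from largest to smallest, so that each scale contributes its own exponent.

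## 6 Discussion

We have shown that minimum cuts determine the error of synchronization on every graph, up to a constant in the exponent, and that SDP reaches this error robustly.

Two questions remain. The first is whether an efficient algorithm can attain the sharp exponent on every graph. The second concerns distant pairs. Our node bound loses a factor $1/\gamma$, while on large lattices a constant signal suffices to compare distant nodes [AMM+18]. It would be interesting to match the Bayes error for each pair of nodes on every graph.

## Appendix A. Preliminaries

Let $\mathcal D$ be the set of functions $d(u,v)=\|x_u-x_v\|^2$, for Euclidean vectors $x_u$, that take values in $[0,1]$.

**Fact 1.** *Let $Y$ be feasible for (1), and put $d(u,v)=1-\langle\Pi_{uv},Y_{uv}\rangle$. Then $d\in\mathcal D$. If $Q\in S_m$ and $f=\operatorname{dist}(Q,\Pi_{uv})$, then*
$$\langle Q,Y_{uv}\rangle-\langle Q,\Pi_{uv}\rangle\le\min\{d(u,v),\,2f-d(u,v)\}. \tag{2}$$
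*If $Q$ is the rounding of $Y_{uv}$, then $f\le2d(u,v)$.*

*Proof.* Write $Y_{uv}=U_uU_v^\top$ and take $x_u=P_u^\top U_u/\sqrt{2m}$, with the Frobenius norm. This shows that $d\in\mathcal D$.

Let $d_j\in[0,1]$ be the mass that row $j$ of $Y_{uv}$ places away from the entry selected by $\Pi_{uv}$. The average of the $d_j$ is $d(u,v)$. A row on which $Q$ agrees with $\Pi_{uv}$ contributes $-d_j$ to the left side of (2), before averaging. Any other row contributes at most $d_j\le2-d_j$. This proves (2).

For the rounding,
$$1-d(u,v)\le\langle Q,Y_{uv}\rangle\le1-f+d(u,v). \qquad\square$$

The node sets of the maximal $K$-connected induced subgraphs of $(G,I)$ partition $V$. We call them *$K$-components*. The *strength* $\kappa_e$ is the largest $K$ for which $e$ lies inside a $K$-component.

**Fact 2.**

*(a) Suppose that every induced subgraph with at least two nodes of a weighted graph on $N$ nodes has a cut of weight at most $K$. Then the total weight is at most $K(N-1)$.*

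*(b) The weights of a $K$-connected graph on $N$ nodes can be lowered, in polynomial time, so that it remains $K$-connected and has total weight at most $K(N-1)$.*

*(c) For $t>0$, $\ \sum_eI_ee^{-t\kappa_e}\le2\Psi(t/4)$.*

*(d) For $t>0$ and any node $r$, $\ \Psi(t)\le (2/t)\sum_{v\ne r}e^{-t\lambda(v,r)/2}$.*

*Proof.* (a) Split along a cut of weight at most $K$ and use induction.

(b) Lower the weights one at a time, as far as $K$-connectivity allows. Each edge of positive weight then lies in a cut of weight exactly $K$, so (a) applies.

(c) Contract the $K$-components, and let $W=I(\{e:\kappa_e<K\})$ be the remaining weight. The contracted graph satisfies the hypothesis of (a). At most $W/(2K)$ of its nodes have degree greater than $4K$, and by (a) they span weight at most $W/2$. Every other remaining edge has $\lambda_e\le4K$. Thus
$$I(\{\kappa_e<K\})\le2I(\{\lambda_e\le4K\}).$$
Integrate this inequality against $te^{-tK}dK$.

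(d) Root a Gomory–Hu tree at $r$. An edge with $\lambda_e\le K$ crosses the cut of some tree edge of value at most $K$. The lower endpoint $v$ of that tree edge has $\lambda(v,r)\le K$. Hence
$$I(\{\lambda_e\le K\})\le K\,|\{v\ne r:\lambda(v,r)\le K\}|.$$
Integrate in the same way, using $tKe^{-tK}\le e^{-tK/2}$. $\square$

We use the following published theorem. Weights are interpreted as conductances.

**Fact 3 ([AALO18, Theorem 1]).** *There are universal constants $\delta_0,C_A\ge1$ with the following property. Given $\delta\ge\delta_0$ and a weighted graph with $N$ nodes and total weight $W$, one can partition the nodes in polynomial time so that:*

- *the edges between parts have weight at most $C_AW/\delta$;*
- *within the subgraph induced by each part, all effective resistances are at most $C_A\delta^3N/W$.*

## Appendix B. Proof of Theorem 2

Let $T\in S_m$ be a product of $\lfloor m/2\rfloor$ disjoint transpositions, so that $\operatorname{dist}(T,\mathrm{Id})\ge2/3$. Draw the labels independently and uniformly from $\{\mathrm{Id},T\}$. Let the adversary multiply every exposed measurement by $T$.

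Fix a minimum cut $S$ between $u$ and $v$. Reveal the labeling up to multiplication of all labels in $S$ by $T$. Two equally likely hypotheses remain, and the Bhattacharyya coefficient of their observation laws is
$$\prod_{e\in\partial S}2\sqrt{\epsilon_e(1-\epsilon_e)}=e^{-\lambda(u,v)}.$$
Every test therefore errs with probability at least $\frac14e^{-2\lambda(u,v)}$. The two candidate values of $\Pi_{uv}$ are at distance at least $2/3$, so the triangle inequality gives the first claim.

Summing over edges gives the bound on $L$. For the last claim, note that the average of $\operatorname{dist}(\widehat P_u\widehat P_v^\top,\Pi_{uv})$ over all ordered pairs is at most $2\,\mathrm{err}$. $\square$

## Appendix C. Controlling the noise

For a weighted Laplacian $B$ on $V$, let $B(d)$ be the sum of $d$ over the edges of $B$, with their weights.

**Lemma 1.** *Fix an integer $p\ge2$, a set $H\subseteq E$ with weights $0<w_e\le I_e$, and a weighted Laplacian $B$. Suppose that*
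$$(x_u-x_v)^2\le\frac{x^\top Bx}{22p}\qquad\text{for all }x\in\mathbb R^V,\ uv\in H. \tag{3}$$
*Then there is a random variable $\Delta\ge0$, depending only on the exposed set, such that $\mathbb E\Delta\le2e^{-p}w(H)$ and*
$$\sum_{e\in H}\frac{w_e}{I_e}\beta_e\xi_ed_e\ \ge\ \sum_{e\in H}w_ed_e-B(d)-\Delta\qquad\text{for all }d\in\mathcal D.$$

*Proof.* Put $z_e=w_e/I_e\le1$ and $y_e=z_e(\beta_e\xi_e-I_e)$. We must bound $\sum_ey_ed_e+B(d)$ from below.

We have $\mathbb Ee^{-\beta_e\xi_e}=e^{-I_e}$. By concavity of $\tanh$, we also have $\frac12\beta_e\tanh\beta_e\le I_e\le\beta_e$. Using Jensen's inequality for the first bound, we get
$$\mathbb Ee^{-y_e}\le1,\qquad \mathbb Ey_e\le w_e,\qquad y_e\ge-2z_e\beta_e\mathbb 1\{\xi_e=-1\}. \tag{4}$$

*Edges with $\beta_e>p$.* These edges have $I_e\ge1$ and $\epsilon_e\le e^{-2\beta_e}$. The negative part of $y_e$ has expectation at most
$$2z_e\beta_ee^{-2\beta_e}\le2e^{-p}w_e.$$
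We include these negative parts in $\Delta$. From now on, assume $\beta_e\le p$, so that $y_e\ge-2p$.

*The process.* Let $b_e$ be the signed incidence vector of $e$. By (3), it lies in the range of $B$. We work in that range, where $v_e=B^{-1/2}b_e$ satisfies $\|v_e\|^2\le1/(22p)$.

Start from $M=\mathrm{Id}$ and visit the edges in a fixed order. At edge $e$, with $v=v_e$, perform two steps.

1. If $v^\top M^{-1}v>1/(4p)$, add $4p\,vv^\top$ to $M$. Call this a *repair*.
2. Add $y_evv^\top$ to $M$.

Both steps move along a path $M_s=M+svv^\top$. Put
$$R(s)=v^\top M_s^{-1}v=\frac1{R(0)^{-1}+s},\qquad g(s)=v^\top M_s^{-p-1}v.$$
After step 1 we have $v^\top M^{-1}v\le1/(4p)$. Hence, during step 2, $M_s$ is positive definite and $R(s)\le1/(2p)$.

The potential
$$\Phi(M)=\operatorname{Tr}\big(M^{-p}-\mathrm{Id}+p(M-\mathrm{Id})\big)$$
is nonnegative and starts at zero. It satisfies
$$\frac{d}{ds}\Phi(M_s)=-p\,g(s)+p\|v\|^2.$$

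*A repair lowers the potential.* During a repair, $R(s)\ge1/(8p)$. Jensen's inequality gives
$$g(s)\ge R(s)\Big(\frac{R(s)}{\|v\|^2}\Big)^p\ge\frac{(22/8)^p}{8p}\ge\frac{e^p}{8p}.$$
The change in $\Phi$ is therefore at most
$$-\frac{pe^p}2+\frac{2p}{11}\le-\frac{pe^p}4.$$

*The noise raises it only slightly.* The moments $\mu_j=v^\top M_s^{-j}v$ are log-convex in $j$. Thus, during step 2,
$$0\le-g'(s)=\sum_{j=1}^{p+1}\mu_j\mu_{p+2-j}\le(p+1)R(s)g(s)\le g(s).$$
It follows, for either sign of $y_e$, that
$$-\int_0^{y_e}g(s)\,ds\le g(0)(e^{-y_e}-1).$$
The variable $y_e$ is independent of the current matrix. By (4), the expected change in $\Phi$ is at most $p\|v\|^2w_e\le w_e/22$.

*Conclusion.* Let $N$ be the number of repairs, and let $H'$ be the set of visited edges. Since $\Phi\ge0$,
$$\frac{pe^p}4\,\mathbb EN\le \frac{w(H')}{22},\qquad\text{so}\qquad \mathbb E[4pN]\le e^{-p}w(H').$$
The final matrix is positive definite, which gives
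$$B+\sum_{e\in H'}y_eb_eb_e^\top+4p\sum_{e\text{ repaired}}b_eb_e^\top\succeq0.$$
Apply this to each coordinate of the vectors that define $d$, and use $d\le1$. We obtain
$$B(d)+\sum_{e\in H'}y_ed_e\ge-4pN.$$
Adding $4pN$ to $\Delta$ completes the proof. $\square$

## Appendix D. Proof of the first inequality in Theorem 3

Set
$$\delta_*=\max\{\delta_0,16C_A\},\qquad C_1=2C_A\delta_*^3,\qquad C_2=22(6+18C_1).$$
Let $J_0$ be a sufficiently large universal integer. For $i\ge0$, put
$$J_i=2^iJ_0,\qquad p_i=100J_i,\qquad K_i=C_2p_i.$$
The *class* $E_i$ consists of the edges with $K_i\le\kappa_e<K_{i+1}$. Let $W_i=I(E_i)$, and let $\mathcal C_i$ be the partition into $K_i$-components. Edges with $\kappa_e<K_0$ receive arbitrary estimates.

### D.1 Clusters, links and one SDP

The algorithm maintains a partition of $V$ into *clusters*, initially singletons. Each cluster has a representative, and $r_u$ denotes the representative of the cluster of $u$. Rounds are numbered $1,2,\dots$.

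In a round, some clusters become *tails*. Each tail is merged into a cluster that is not a tail, and the latter keeps its representative. Such a merger creates a *link* $l$ between the two representatives. We record:

- the round $s(l)$ in which it was created;
- the node set $a_l$ of the tail;
- an estimate $Q_l$ of the relative label, with error $f_l=\operatorname{dist}(Q_l,\Pi_l)$.

The links form a forest whose trees are the clusters, and the subtree below $l$ is $a_l$. The path from $u$ to $r_u$ contains at most one link from each round.

Let $t$ be later than the rounds of all existing links. Let $H$ be a set of edges between distinct clusters, with weights $0<w_e\le I_e$. The procedure $\mathrm{Solve}(H,w,K,t)$ solves (1) with two kinds of terms:

- each $e\in H$ has target $A_e$ and weight $\beta_ew_e/I_e$;
- each link $l$ has target $Q_l$ and weight
$$\Gamma_l=2^{t-s(l)}\max\{w(H\cap\partial a_l),\,K\}.$$

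**Lemma 2.** *Let $K=C_2p$ with an integer $p\ge2$. Suppose that $H$, $w$ and the positions of the links do not depend on the data. Suppose also that, after the clusters are contracted, the endpoints of each edge of $H$ have effective resistance at most $C_1/K$ in $(H,w)$. Then the distance $d$ associated with the solution satisfies*
$$\sum_{uv\in H}w_{uv}d(u,v)\le Z,\qquad\sum_{uv\in H}w_{uv}d(r_u,r_v)\le3Z,$$
*where $Z=2\Delta+4\sum_l\Gamma_lf_l$ and $\mathbb E\Delta\le2e^{-p}w(H)$.*

*Proof.* For any squared Euclidean distance $d$, put
$$D_H=\sum_Hw_ed_e,\qquad D_L=\sum_l\Gamma_ld_l.$$
Since $\sum_{s<t}2^{s-t}\le1$, the Cauchy–Schwarz inequality gives
$$d(u,r_u)\le\sum_{l:\,u\in a_l}2^{t-s(l)}d_l. \tag{5}$$
If $uv\in H$ and $u\in a_l$, then $uv\in\partial a_l$. Summing (5) over the endpoints of edges in $H$, we obtain
$$\sum_{uv\in H}w_{uv}d(r_u,r_v)\le3\sum_{uv\in H}w_{uv}\big[d(r_u,u)+d(u,v)+d(v,r_v)\big]\le3(D_H+D_L). \tag{6}$$

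Now fix $uv\in H$. By (5), $d(u,r_u)+d(v,r_v)\le D_L/K$. By (6) and the resistance assumption, $d(r_u,r_v)\le3C_1(D_H+D_L)/K$. Therefore
$$d(u,v)\le\frac{3+9C_1}{K}(D_H+D_L)=\frac1{22p}\cdot\frac{D_H+D_L}2.$$
So (3) holds for the Laplacian $B$ defined by $B(d)=(D_H+D_L)/2$.

Finally, let $d$ come from the solution of the SDP. Compare its objective with that of the truth. By (2) and Lemma 1,
$$0\le-\sum_{e\in H}\frac{w_e}{I_e}\beta_e\xi_ed_e+\sum_l\Gamma_l(2f_l-d_l)\le-\frac{D_H+D_L}2+\Delta+2\sum_l\Gamma_lf_l.$$
Thus $D_H+D_L\le Z$, and (6) gives the second claim. $\square$

### D.2 The algorithm

Stages run from the largest nonempty class down to $i=0$. The algorithm maintains edge weights $w\le I$ and a number $\bar R$, all initially zero. During stage $i$, write $K=K_i$. Two invariants hold.

1. Each cluster lies in a member of $\mathcal C_i$. After contraction of the clusters, each member is $K$-connected under $w$.
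2. The number $R=\#\text{clusters}-|\mathcal C_i|$ is at most $\bar R$.

A cluster is *active* if its member of $\mathcal C_i$ contains another cluster. The number $N$ of active clusters satisfies $R\le N\le2R$. Edges inside clusters are ignored when we compute degrees and total weights.

**Start of stage $i$.** Set $w_e=I_e$ on $E_i$, and add $2W_i/K$ to $\bar R$.

To check invariant 1, consider a cut of a member of $\mathcal C_i$ that respects the clusters. If it splits a member of $\mathcal C_{i+1}$, its weight is at least $K_{i+1}$. Otherwise it consists of edges of $E_i$, at full weight, and has weight at least $K$. The second case also gives $|\mathcal C_{i+1}|-|\mathcal C_i|\le2W_i/K$, which proves invariant 2.

**Rounds.** The stage has $J_i$ rounds. In round $t$, skip to step 6 if $R\le\frac34\bar R$. Otherwise perform all of the following steps.

1. Apply Fact 2(b) to each contracted member of $\mathcal C_i$, and keep the lowered weights. The total weight is now between $KN/2$ and $KR$.

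2. Apply Fact 3, with $\delta_*$, to the graph of active clusters. Let $H$ be the set of edges of positive weight inside the parts. The omitted weight is at most $KN/16$, and the resistances are at most $C_1/K$. Run $\mathrm{Solve}(H,w,K,t)$.

3. Put $\nu_e=I_e/W_j$ for $e\in E_j$ with $j\le i$, and $\nu_e=0$ otherwise. Call an active cluster $a$ *eligible* if
$$w(\partial a)\le16K,\qquad \nu(\partial a)\le\frac{16(i+1)}N,\qquad w(H\cap\partial a)\ge\frac K2.$$

4. Divide the active clusters into two sides so that each eligible cluster sends at least a third of its $H$-weight to the other side. Choose a side containing at least half of the eligible clusters. Its eligible clusters are the tails.

5. Each tail chooses an edge of $H$ from itself to the other side, with probability proportional to $w_e$. It is linked to the cluster at the other end. The estimate $Q_l$ is the rounded SDP block between the two representatives.

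6. Replace $\bar R$ by $\frac34\bar R$.

The three eligibility conditions exclude at most $N/8$, $N/8$ and $N/4$ clusters, respectively. The first two counts follow from Markov's inequality. The third holds because every active cluster has degree at least $K$. There are therefore at least $N/4\ge R/4$ tails, and the invariants are preserved.

Step 4 can be done by moving violating clusters across, one at a time. Each move increases the crossing weight by at least $K/6$, so at most $6N$ moves occur.

**End of stage $i$.** Let $t$ be one more than the number of the last round, and put $\delta_i=(4/3)^{J_i/8}$. Estimate the edges of $E_i$ as follows.

- For an edge inside a cluster, multiply the stored permutations along the path of links between its endpoints.
- If the other edges of $E_i$ have total information at most $\delta_i^3K\bar R$, estimate them arbitrarily.
- Otherwise, apply Fact 3 with $\delta_i$ to these edges, with weights $I$, on the active clusters. Let $H$ consist of the edges inside the parts. Run $\mathrm{Solve}(H,I,K,t)$ and round the blocks on $H$. Estimate the omitted edges arbitrarily.

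In the last case $N\le2\bar R$, so the resistances are at most $2C_A/K\le C_1/K$.

All weights, edge sets, clusters and link positions depend only on the graph and the coins. Lemma 2 therefore applies to every call, conditionally on the earlier coins. The number of rounds is $O(I(E))$, which is polynomial in the input size.

### D.3 Errors of the links

Let $i(t)$ be the stage of round $t$, and let $\bar R_t$ be the value of $\bar R$ at its start. Both are deterministic. Define $\varepsilon_t$ by
$$\mathbb E\sum_{l:\,s(l)=t}f_l=\varepsilon_t\bar R_t.$$

**Lemma 3.** *For every round $t$, we have $\varepsilon_t\le e^{-50J_{i(t)}}$.*

*Proof.* Write $i=i(t)$ and $K=K_i$. We first bound the weight $\Gamma_l$, in round $t$, of a link from round $s<t$. Put $j=i(s)\ge i$.

When $l$ was created, $N>\frac34\bar R_s$. Eligibility therefore gives
$$\nu(\partial a_l)\le22(j+1)/\bar R_s, \tag{7}$$
with the weights $\nu$ of stage $j$.

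Weights in classes $j$ and above never increase after round $s$. They contribute at most $16K_j$ to $w(\partial a_l)$.

Now consider a class $k$ with $i\le k<j$. At the start of stage $k$ we had $\bar R\ge2W_k/K_k$. Hence
$$W_k\le\tfrac12K_j(4/3)^{t-s}\bar R_t.$$
By (7), these classes together contribute at most
$$11(j+1)K_j(4/3)^{t-s}\bar R_t/\bar R_s.$$
Also $\bar R_s\le(4/3)^{t-s}\bar R_t$. Combining these estimates gives
$$\Gamma_l\,\bar R_s\le K\bar R_t\,(8/3)^{t-s}\Lambda_{st},\qquad \Lambda_{st}=\begin{cases}16,&j=i,\\ 27J_j^2,&j>i.\end{cases} \tag{8}$$

Each tail chooses among edges of total weight at least $K/6$, using fresh coins. By Fact 1 and Lemma 2, the expected total error of the new links is at most
$$\frac6K\,\mathbb E\sum_{uv\in H}2w_{uv}d(r_u,r_v)\le\frac{36}K\,\mathbb EZ.$$
Since $w(H)\le K\bar R_t$, (8) yields
$$\varepsilon_t\le144e^{-100J_i}+144\sum_{s<t}(8/3)^{t-s}\Lambda_{st}\varepsilon_s. \tag{9}$$

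We use induction over the stages. If $s$ belongs to stage $j$, then $t-s\le J_j+J_{j-1}+\dots+J_0<2J_j$. For large $J_0$, the first term of (9) and the terms from earlier stages add up to at most
$$144e^{-100J_i}+C\sum_{j>i}J_j^3(8/3)^{2J_j}e^{-50J_j}\le e^{-80J_i}.$$
Here we used $J_j\ge2J_i$.

Within stage $i$, we therefore have $\varepsilon_t\le T_t$, where
$$T_t=e^{-80J_i}+2304\sum_{s<t,\ i(s)=i}(8/3)^{t-s}\varepsilon_s.$$
This quantity satisfies
$$T_{t+1}\le(8/3+6144)\,T_t\le e^9T_t.$$
There are $J_i$ rounds in the stage, so $\varepsilon_t\le e^{-71J_i}$. $\square$

### D.4 Errors of the edges

Consider the end of stage $i$, with $t$ and $\bar R$ at their values at that time. For a link from round $s$, (7) gives
$$I(E_i\cap\partial a_l)\le22(i(s)+1)W_i/\bar R_s.$$
Combining this with Lemma 3 and $\bar R_s\le(4/3)^{t-s}\bar R$, we get
$$\begin{aligned}
\mathbb E\sum_l2^{t-s(l)}\big(I(E_i\cap\partial a_l)+K_i\big)f_l
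&\le(W_i+K_i\bar R)\sum_{j\ge i}22(j+1)J_j(8/3)^{2J_j}e^{-50J_j}\\
&\le e^{-40J_i}(W_i+K_i\bar R).
\end{aligned} \tag{10}$$

The edges of $E_i$ are of three kinds.

*Edges inside clusters.* The error on such an edge $e$ is at most the sum of $f_l$ over its path. Each link on this path has $e\in\partial a_l$. Their total expected loss is therefore bounded by (10).

*Edges decoded by the last SDP.* By Fact 1 and Lemma 2, their loss is at most $2Z$. Its expectation is at most $8e^{-p_i}W_i$ plus eight times the bound in (10).

*Edges estimated arbitrarily.* Their total information is at most
$$\delta_i^3K_i\bar R+C_AW_i/\delta_i.$$

The updates of $\bar R$ give
$$K_i\bar R\le2\sum_{j\ge i}W_j(3/4)^{J_j}.$$
The expected loss on $E_i$ is consequently at most
$$C\sum_{j\ge i}W_j(3/4)^{J_j/8}.$$
Sum over $i$, and add the edges with $\kappa_e<K_0$. On $E_j$ we have $\kappa_e<200C_2J_j$, so
$$\mathbb EL\le I(\{\kappa_e<K_0\})+C\sum_j(j+1)W_j(3/4)^{J_j/8}\le C\sum_eI_ee^{-c\kappa_e}.$$
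Fact 2(c) completes the proof. $\square$

## Appendix E. Proof of the second inequality in Theorem 3, and the consequences

Solve (1) once more, with targets $\widehat\Pi_e$ and weights $I_e$. Comparing with the truth and using (2) gives $\sum_eI_ed_e\le2L$. By the definition of $\gamma$,
$$\frac1{n^2}\sum_{u,v}d(u,v)\le\frac2{n\gamma}\sum_eI_ed_e\le\frac{4L}{n\gamma}.$$
Choose a uniform node $r$, and let $\widehat P_v$ be the rounding of $Y_{vr}$. Taking $Q=P_r^\top$ in the definition of $\mathrm{err}$, Fact 1 gives
$$\mathbb E\,\mathrm{err}\le\frac{8\,\mathbb EL}{n\gamma}.$$
Averaging Fact 2(d) over $r$ gives $\Psi(c)\le Cn\,\psi(c/2)$. This proves the second inequality, after decreasing $c$. $\square$

We now verify the statements of Section 4.4.

*Instance optimality.* Multiplying the information by $2/c$ turns the upper bound into a constant multiple of the original $\Psi(2)$. Apply Theorem 2.

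*Constant connectivity.* Use $\lambda(u,v)\ge K$ in Fact 2(d) and in the definition of $\psi$.

*Side information.* Take $\widehat P_v=\widehat\Pi_{vo}$. The edges to $o$ contribute $\eta\sum_v\operatorname{dist}(\widehat P_v,P_v)$ to $L$. Apply Fact 2(d) with $r=o$. The lower bound is Theorem 2 for the pairs $(v,o)$, after multiplying all labels by $P_o^\top$.

*Exact recovery.* In a $K$-connected graph, sort the coordinates of a vector $x$. Each gap between consecutive values is crossed by edges of weight at least $K$. Thus
$$\sum_{uv\in E} I_{uv}(x_u-x_v)^2\ge\frac Kn(\max x-\min x)^2,$$
and so $\gamma\ge K/n^2$. A nonzero value of $\mathrm{err}$ is at least $1/(mn)$. Markov's inequality finishes the proof.

## Appendix F. Proofs of the propositions

### F.1 Proof of Proposition 1

Write the labels as signs $\sigma$. Let $S$ maximize $|\partial S|$ subject to $\sum_{e\in\partial S}\xi_e\le0$; the empty set is allowed. By (2), the number of wrong edges satisfies $M\le|\partial S|$, whatever the adversary does.

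Independently change each $\xi_e=1$ to $-1$ with probability $q=\delta\theta/(1+\theta)$. The resulting signs $\xi'_e$ are independent, with mean $\theta'=(1-\delta)\theta$. With uniform labels, they define an observation $A'$ from the weaker model. Moreover,
$$\mathbb E\Big[\sum_{e\in\partial S}\xi'_e\ \Big|\ \xi\Big]=(1-q)\sum_{e\in\partial S}\xi_e-q|\partial S|\le-q|\partial S|.$$

Let $\beta'=\operatorname{artanh}\theta'$. Flipping the labels in $S$ multiplies the likelihood of $A'$ by $\exp(-2\beta'\sum_{\partial S}\xi_e')$. A labeling and its negative have equal likelihood, so
$$-\log\mathbb P(\sigma\mid A')\ge\log2-2\beta'\sum_{e\in\partial S}\xi'_e.$$
Taking expectations gives
$$H(\sigma\mid A')-\log2\ \ge\ 2\beta'q\,\mathbb E|\partial S|\ \ge\ \delta(1-\delta)\theta^2\,\mathbb EM.$$

On the other hand, $\sigma$ is determined by the Bayes estimate, a global sign, and an error pattern of expected density $\mathcal R$. Hence $H(\sigma\mid A')\le\log2+nh(\mathcal R)$. $\square$

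### F.2 Proof of Proposition 2

Let $\ell=10k$. A *petal* consists of nodes $0,1,\dots,\ell$, with $k$ parallel edges between consecutive nodes and one additional edge from $0$ to $\ell$. Glue any number of petals at node $0$.

Every cut of this graph contains at least $k$ edges. Cauchy–Schwarz along each petal gives $\gamma\ge ck/\ell^2\ge c/k$. Theorem 3 therefore gives $\mathbb E\,\mathrm{err}\le Ce^{-ck}$.

For the standard SDP, assume by symmetry that all labels are $1$, and write $X_{uv}=x_u^\top x_v$ for unit vectors $x_u$. The petals share only one node, so an optimal solution is optimal on each petal separately.

Let $a_j\le k$ be the sum of the observations between nodes $j-1$ and $j$ of a petal. Call the petal *bad* if its additional edge is flipped and $a_j\ge k/4$ for all $j$. For large $k$, this has probability at least $1/5$.

On a bad petal, the objective minus that of the truth is
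$$(1-X_{0\ell})-\tfrac12\sum_ja_j\|x_j-x_{j-1}\|^2.$$
Placing $x_j$ at angle $\pi j/\ell$ on a circle achieves at least $2-\pi^2k/(2\ell)>3/2$. Every optimum therefore satisfies
$$X_{0\ell}\le-\tfrac12,\qquad \sum_j\|x_j-x_{j-1}\|^2\le\frac4k.$$

By Cauchy–Schwarz, the first $\lfloor\ell/1000\rfloor$ vectors of a bad petal are within distance $1/5$ of $x_0$. The last $\lfloor\ell/1000\rfloor$ are within distance $1/5$ of its vector $x_\ell$. Thus $X_{uv}<0$ whenever $u$ is among the first nodes of a bad petal and $v$ is among the last nodes of any bad petal. The expected number of such pairs is at least $cn^2$. $\square$
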